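\documentclass{amsart}
\usepackage{amssymb}

\title[Weak containment and amenability without modular theory]
{Weak containment and amenability of group actions without modular theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{dfn}{Definition}
\newtheorem*{dfnthm}{Definition/Theorem}

\newcommand{\op}{{\rm op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\begin{abstract}
We give an elementary proof of Matsumura's theorem, which deduces amenability of an action of an exact group from the equality of full and reduced crossed products, in both its commutative and its nuclear form. The Haagerup standard form, and with it Tomita--Takesaki theory, is replaced by two applications of one matrix inequality.
\end{abstract}

\maketitle

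\section{Introduction}

An amenable action of a discrete group on a $C^\ast$-algebra has the same full and reduced crossed products. This was shown in 1987 by C. Anantharaman-Delaroche \cite{AD}, who asked about the converse. For exact groups, M. Matsumura \cite{M} gave the following answer, which we reprove here.

\begin{thm}
An action of an exact discrete group $\Gamma$ on a unital $C^\ast$-algebra $A$ is amenable in each of the following two cases.
\begin{itemize}
\item[{\rm (i)}] $A$ is commutative and $A \rtimes \Gamma = A \rtimes_r \Gamma$.
\item[{\rm (ii)}] $A$ is nuclear and $(A \otimes A^\op) \rtimes \Gamma = (A \otimes A^\op) \rtimes_r \Gamma$.
\end{itemize}
\end{thm}

Matsumura represents the crossed product on the Haagerup standard form \cite{Ha} of $A^{\ast\ast}$ and extends this representation, by Arveson's theorem, to an algebra containing $\ell^\infty \Gamma$. The simplest proof that we know is the version of A. Buss, S. Echterhoff and R. Willett \cite[Sections 2 and 5]{BEW1}. They extract an equivariant map $\ell^\infty \Gamma \rightarrow Z(A^{\ast\ast})$ and transport positive definite functions along it, which makes Matsumura's lemma on $A^{\ast\ast} \rtimes_r \Gamma$ unnecessary. We borrow this outline from them and from \cite{M}. Both proofs, like their generalizations \cite{BEW2} \cite{K}, rest on the standard form. Thus they need Tomita--Takesaki theory, the self-dual cone, and the uniqueness theorem which provides the unitaries implementing the action.

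Our simplification is to remove all of this theory. Since $A$ is nuclear in both cases, a positive functional $\varphi$ on $A$ is approximated by density matrices, and their square roots define a vector $\xi_\varphi$. A matrix inequality shows that these vectors are permuted by $\Gamma$. The same inequality shows that $\ip{T\xi_\varphi}{\xi_\varphi}$ is additive in $\varphi$ for the relevant operators $T$, so that it is an element of $A^{\ast\ast}$ by the very definition of the double dual. This takes about a page. It is longer than a citation of \cite{Ha}, but it leaves nothing of that depth behind it: besides the usual descriptions of exactness and nuclearity, the whole proof uses only the Hahn--Banach theorem, the GNS construction and the first properties of completely positive maps and double duals. Arveson's theorem and multiplicative domains are not needed either.

The matrix inequality is the maximality of the geometric mean, due to W. Pusz and S. L. Woronowicz \cite{PW}, combined with the Schwarz inequality as in the work of A. Uhlmann \cite{U}. It is known that geometric means compute the inner products in the standard form; see \cite{PW} and S. Yamagami \cite{Y}, who derives this from modular theory and also approximates along increasing subalgebras. We go in the opposite direction and use the geometric mean to construct what we need. A related precedent is R. Longo's elementary proof, after Hugenholtz and Wieringa, of Tomita's theorem for approximately finite dimensional von Neumann algebras \cite{Lo}. To apply it here one would first need Connes' theorem that injectivity implies approximate finite dimensionality. We have not found the construction from completely positive approximations, or the additivity argument, in the literature.

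\section{Preliminaries}

We fix notation and list what will be quoted.

The group $\Gamma$ is discrete, $A$ is a unital $C^\ast$-algebra with an action $\alpha$ of $\Gamma$, and $\otimes$ is the minimal tensor product. Nothing is assumed to be countable or separable. We let $\Gamma$ act on $A^{\ast\ast}$ and $A^\op$ in the induced way, on $\ell^\infty \Gamma$ by left translation and on tensor products diagonally, and we write $\alpha$ for all these actions. On the cone $A^\ast_+$ of positive functionals we put $s\varphi = \varphi \circ \alpha_s^{-1}$. Two properties of crossed products will be used: a covariant representation integrates to the full crossed product, and an equivariant inclusion induces an inclusion of reduced crossed products.

A function $h$ from $\Gamma$ to a $\Gamma$-$C^\ast$-algebra is positive definite if $[\alpha_s (h(s^{-1}t))]_{s, t \in F} \geq 0$ for every finite set $F \subseteq \Gamma$.

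\begin{dfn}[\cite{AD}]
The action $\Gamma \curvearrowright A$ is amenable if some net of finitely supported positive definite functions $h_j : \Gamma \rightarrow Z(A^{\ast\ast})$ satisfies $h_j(e) \leq 1$ and $h_j(s) \rightarrow 1$ ultraweakly for all $s \in \Gamma$.
\end{dfn}

Exactness enters in the same form as in \cite{M} and \cite{BEW1}; see also \cite[Section 5.1]{BO}.

\begin{dfnthm}[\cite{KW} \cite{GK} \cite{O}]
The group $\Gamma$ is exact if the functor $- \rtimes_r \Gamma$ preserves short exact sequences. This holds if and only if some net of finitely supported positive definite functions $k_j : \Gamma \rightarrow \ell^\infty \Gamma$ satisfies $k_j(e) \leq 1$ and $\| k_j(s) - 1 \| \rightarrow 0$ for all $s \in \Gamma$.
\end{dfnthm}

We abbreviate ``unital completely positive'' to ucp. As in \cite[Chapter 2]{BO}, nuclearity of $A$ means that there are nets of ucp maps
\[
\kappa_i : A \rightarrow M_{n(i)}, \qquad \beta_i : M_{n(i)} \rightarrow A
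\]
with $\| \beta_i (\kappa_i (a)) - a \| \rightarrow 0$ for all $a \in A$. Commutative algebras are nuclear, by a partition of unity argument. We recall that a ucp map $\beta$ satisfies the Schwarz inequality $\beta(x)^\ast \beta(x) \leq \beta(x^\ast x)$, that the minimal tensor product of two ucp maps is ucp, and that a positive map on a commutative $C^\ast$-algebra is completely positive.

Inner products and sesquilinear forms are linear in the first variable, and $M_n$ carries the inner product $\ip{X}{Y} = \Tr (Y^\ast X)$, with norm $\| \cdot \|_2$. By an $A$-bimodule we mean a Hilbert space with a unital representation of $A \otimes A^\op$, and we write $a \eta b$ for $(a \otimes b^\op) \eta$.

The last fact is the classical extension of representations.

\begin{prop}[{\cite[2.10.2]{D}}]
Let $B \subseteq C$ be a unital inclusion of $C^\ast$-algebras. For every unital representation $\pi$ of $B$ on $H$ there is a representation $\tilde{\pi}$ of $C$ on a Hilbert space $K \supseteq H$ such that $\tilde{\pi}(b) \eta = \pi(b) \eta$ for all $b \in B$ and $\eta \in H$.
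\end{prop}

Indeed, one decomposes $\pi$ into cyclic representations, extends the corresponding states to $C$ by the Hahn--Banach theorem, and takes the sum of their GNS representations.

\section{Proof of the main theorem}

The proof is prepared by two lemmata, neither of which involves exactness or crossed products.

Given $\varphi, \psi \in A^\ast_+$, we call a sesquilinear form $q$ on $A$ a \emph{$(\varphi, \psi)$-form} if
\[
q(x, x) \geq 0 \quad \text{and} \quad |q(x, y)|^2 \leq \varphi(x x^\ast) \, \psi(y^\ast y) \qquad (x, y \in A).
\]
Such a form is norm continuous. The first lemma is the inequality taken from \cite{PW} and \cite{U}. We prove it by a familiar spectral radius argument.

\begin{lem}
Let $\beta : M_n \rightarrow A$ be ucp, and let $\rho, \sigma \in M_n$ be the positive matrices with $\varphi \circ \beta = \Tr(\rho \, \cdot \,)$ and $\psi \circ \beta = \Tr(\sigma \, \cdot \,)$. Then every $(\varphi, \psi)$-form $q$ satisfies
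\[
q(\beta(X), \beta(X)) \leq \ip{\rho^{1/2} X}{X \sigma^{1/2}} \qquad (X \in M_n).
\]
\end{lem}

\begin{proof}
For $\varepsilon > 0$, define positive operators $C, L, R$ on the Hilbert space $M_n$ by
\[
\ip{CX}{Y} = q(\beta(X), \beta(Y)), \quad LX = (\rho + \varepsilon)^{1/2} X, \quad RX = X (\sigma + \varepsilon)^{1/2}.
\]
The Schwarz inequality for $\beta$ gives $|\ip{CX}{Y}| \leq \| LX \|_2 \| RY \|_2$, that is, $\| R^{-1} C L^{-1} \| \leq 1$. As $L$ and $R$ commute, conjugation by $R^{1/2} L^{-1/2}$ turns $R^{-1} C L^{-1}$ into the positive operator $(LR)^{-1/2} C (LR)^{-1/2}$. The latter therefore has spectral radius at most $1$, and so $C \leq LR$. Now let $\varepsilon \rightarrow 0$.
\end{proof}

The second lemma supplies square roots of positive functionals. Its part (b) takes the place of Haagerup's unitary implementation, and its part (d) that of Tomita's theorem.

\begin{lem}
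Let $A$ be nuclear. There are an $A$-bimodule $H$, a unitary representation $u$ of $\Gamma$ on $H$ and vectors $\xi_\varphi \in H$, $\varphi \in A^\ast_+$, such that the following hold for all $a, b \in A$, $s \in \Gamma$ and $\eta \in H$.
\begin{itemize}
\item[{\rm (a)}] $\ip{a \xi_\varphi}{\xi_\varphi} = \varphi(a) = \ip{\xi_\varphi a}{\xi_\varphi}$.
\item[{\rm (b)}] $u_s \xi_\varphi = \xi_{s\varphi}$ and $u_s (a \eta b) = \alpha_s(a) (u_s \eta) \alpha_s(b)$.
\item[{\rm (c)}] If $A$ is commutative, then $a \eta = \eta a$.
\item[{\rm (d)}] If $T \in B(H)$ commutes with the right action of $A$, then the function $\varphi \mapsto \ip{T \xi_\varphi}{\xi_\varphi}$ is additive on $A^\ast_+$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\kappa_i$ and $\beta_i$ as in Section 2. All limits in $i$ are taken along a fixed ultrafilter containing the tails of the index set. For $\varphi \in A^\ast_+$, let $\varphi_i$ be the positive matrix with $\varphi \circ \beta_i = \Tr(\varphi_i \, \cdot \,)$; then $\| \varphi_i^{1/2} \|_2^2 = \varphi(1)$. The formula $\pi_i (a \otimes b^\op) X = \kappa_i(a) X \kappa_i(b)$ defines a ucp map from $A \otimes A^\op$ to the operators on the Hilbert space $M_{n(i)}$. On the free left $A \otimes A^\op$-module with basis $(\xi_\varphi)_{\varphi \in A^\ast_+}$, put
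\[
\ip{c \, \xi_\varphi}{d \, \xi_\psi} = \lim_i \ip{\pi_i (d^\ast c) \varphi_i^{1/2}}{\psi_i^{1/2}} \qquad (c, d \in A \otimes A^\op).
\]
This form is positive because each $\pi_i$ is completely positive. As in the GNS construction, separation and completion yield an $A$-bimodule $H$.

(a) Both inner products equal $\lim_i \Tr(\varphi_i \kappa_i(a)) = \lim_i \varphi(\beta_i(\kappa_i(a))) = \varphi(a)$.

(b) Consider the form
\[
G_{\varphi, \psi}(x, y) = \ip{\xi_\varphi x}{y \xi_\psi} = \lim_i \ip{\varphi_i^{1/2} \kappa_i(x)}{\kappa_i(y) \psi_i^{1/2}}.
\]
We have $G_{\varphi, \psi}(x, x) = \lim_i \| \varphi_i^{1/4} \kappa_i(x) \psi_i^{1/4} \|_2^2 \geq 0$, so it is a $(\varphi, \psi)$-form by (a) and the Cauchy--Schwarz inequality. For any $(\varphi, \psi)$-form $q$, the first lemma gives
\[
q(x, x) = \lim_i q \bigl( \beta_i(\kappa_i(x)), \beta_i(\kappa_i(x)) \bigr) \leq G_{\varphi, \psi}(x, x).
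\]
Hence $G_{\varphi, \psi}$ is the largest $(\varphi, \psi)$-form. Composition with $\alpha_s$ is an order isomorphism from the $(s\varphi, s\psi)$-forms onto the $(\varphi, \psi)$-forms, and therefore
\[
G_{s\varphi, s\psi}(\alpha_s(x), \alpha_s(y)) = G_{\varphi, \psi}(x, y).
\]
Since $\ip{a \xi_\varphi b}{x \xi_\psi y} = G_{\varphi, \psi}(b y^\ast, a^\ast x)$, the assignment $a \xi_\varphi b \mapsto \alpha_s(a) \xi_{s\varphi} \alpha_s(b)$ preserves inner products. It defines the required unitary $u_s$.

(c) If $A$ is commutative, then $(x, y) \mapsto \varphi(x y^\ast)$ is a $(\varphi, \varphi)$-form. By maximality,
\[
\| \xi_\varphi a - a \xi_\varphi \|^2 = 2 \varphi(a a^\ast) - 2 G_{\varphi, \varphi}(a, a) \leq 0.
\]
The vectors $\xi_\varphi$ generate the bimodule $H$, so the two actions agree everywhere.

(d) Let $\theta = \varphi + \psi$. With inverses taken on the support of $\theta_i = \varphi_i + \psi_i$, put
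\[
X_i = \theta_i^{-1/2} \varphi_i^{1/2}, \quad Y_i = \theta_i^{-1/2} \psi_i^{1/2}, \quad x_i = \beta_i(X_i), \quad y_i = \beta_i(Y_i).
\]
Then $\theta_i^{1/2} X_i = \varphi_i^{1/2}$ and $X_i X_i^\ast + Y_i Y_i^\ast \leq 1$. By the Schwarz inequality,
\[
x_i x_i^\ast + y_i y_i^\ast \leq 1 \quad \text{and} \quad \| \xi_\theta x_i \|^2 \leq \Tr(\theta_i X_i X_i^\ast) = \varphi(1).
\]
We claim that $\xi_\theta x_i \rightarrow \xi_\varphi$. The form
\[
r_i(X, Y) = \ip{\theta_i^{1/2} X}{Y \varphi_i^{1/2}} - G_{\theta, \varphi}(\beta_i(X), \beta_i(Y))
\]
on $M_{n(i)}$ is positive by the first lemma. We have $r_i(1, 1) \rightarrow 0$ by the definition of $G_{\theta, \varphi}$, and $r_i(X_i, X_i) \leq \ip{\varphi_i^{1/2}}{X_i \varphi_i^{1/2}} \leq \varphi(1)$. The Cauchy--Schwarz inequality for $r_i$ now proves the claim:
\[
\| \xi_\theta x_i - \xi_\varphi \|^2 \leq 2 \varphi(1) - 2 \operatorname{Re} \ip{\xi_\theta x_i}{\xi_\varphi} = 2 \operatorname{Re} r_i(X_i, 1) \rightarrow 0.
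\]
By symmetry, $\xi_\theta y_i \rightarrow \xi_\psi$. By linearity we may assume that $0 \leq T \leq 1$. With $\zeta = T^{1/2} \xi_\theta$ we get
\[
\ip{T \xi_\varphi}{\xi_\varphi} + \ip{T \xi_\psi}{\xi_\psi} = \lim_i \ip{\zeta (x_i x_i^\ast + y_i y_i^\ast)}{\zeta} \leq \ip{T \xi_\theta}{\xi_\theta}.
\]
The same inequality holds for $1 - T$. The two add up to the equality $\varphi(1) + \psi(1) = \theta(1)$, so both are equalities.
\end{proof}

We are ready for the theorem of the introduction, whose two cases we treat together.

\begin{thm}
Let $\Gamma$ be exact and let $A$ be a unital nuclear $\Gamma$-$C^\ast$-algebra. Suppose that $D \rtimes \Gamma = D \rtimes_r \Gamma$, where either $D = A \otimes A^\op$, or $A$ is commutative and $D = A$. Then $\Gamma \curvearrowright A$ is amenable.
\end{thm}

\begin{proof}
Take $H$, $u$ and $\xi_\varphi$ from the second lemma, and let $N \subseteq B(H)$ be the commutant of the right action. For a positive contraction $T \in N$, the function $\varphi \mapsto \ip{T \xi_\varphi}{\xi_\varphi}$ is additive and lies between $0$ and $\| \varphi \|$. It is therefore positively homogeneous, and by the Jordan decomposition it extends to a bounded linear functional on $A^\ast$. Thus the formula
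\[
\varphi(E(T)) = \ip{T \xi_\varphi}{\xi_\varphi} \qquad (\varphi \in A^\ast_+)
\]
defines a unital positive linear map $E : N \rightarrow A^{\ast\ast}$. By (b), it satisfies $E(u_s T u_s^\ast) = \alpha_s(E(T))$.

If $T \in N$ also commutes with the left action, then $E(T)$ is central. To see this, assume that $0 \leq T \leq 1$ and extend the left action normally to $A^{\ast\ast}$. A projection $p \in A^{\ast\ast}$ then acts as an element of $N$ commuting with $T$, and $E(p) = p$ by (a). Hence
\[
0 \leq E(Tp) \leq p \quad \text{and} \quad 0 \leq E(T(1 - p)) \leq 1 - p.
\]
So the sum $E(T)$ commutes with every projection $p$ of $A^{\ast\ast}$, as required.

By (b) and the hypothesis, $H$ carries a representation of $D \rtimes_r \Gamma$. Apply the Proposition to the inclusion $D \rtimes_r \Gamma \subseteq (\ell^\infty \Gamma \otimes D) \rtimes_r \Gamma$ to obtain $\tilde{\pi}$ on $K \supseteq H$. The projection $P$ onto $H$ commutes with $\tilde{\pi}(D \rtimes_r \Gamma)$. Consequently the operators
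\[
T_f = P \tilde{\pi}(f \otimes 1)|_H \qquad (f \in \ell^\infty \Gamma)
\]
commute with $D$ and satisfy $T_{\alpha_s(f)} = u_s T_f u_s^\ast$. In particular they commute with both actions of $A$, where we use (c) if $D = A$. Therefore $\Phi(f) = E(T_f)$ defines a unital positive equivariant map $\Phi : \ell^\infty \Gamma \rightarrow Z(A^{\ast\ast})$. It is completely positive because its domain is commutative.

Let $k_j : \Gamma \rightarrow \ell^\infty \Gamma$ be the functions given by exactness. Then the functions $h_j = \Phi \circ k_j$ are finitely supported and positive definite, $h_j(e) \leq 1$, and $\| h_j(s) - 1 \| \leq \| k_j(s) - 1 \| \rightarrow 0$ for all $s \in \Gamma$.
\end{proof}

Matsumura also states the conclusion as nuclearity of $A \rtimes_r \Gamma$. For nuclear $A$ this is equivalent to amenability of the action \cite[Th\'eor\`eme 4.5]{AD}.

A reader interested only in case (i), with $A = C(X)$, can omit the first lemma and obtain the second from the Radon--Nikodym theorem. Take for $H$ the classical space of half-densities, generated by vectors $\xi_\mu$ indexed by the positive Radon measures on $X$, with
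\[
\ip{a \xi_\mu}{b \xi_\nu} = \int_X a \bar{b} \, \Bigl( \frac{d\mu}{d\lambda} \frac{d\nu}{d\lambda} \Bigr)^{1/2} d\lambda \qquad (\mu, \nu \ll \lambda)
\]
and with equal left and right actions. Then (a) and (c) are clear, and (b) holds because the integral is independent of $\lambda$. For (d), write $\xi_\mu = x \xi_{\mu + \nu}$ and $\xi_\nu = y \xi_{\mu + \nu}$ with Borel functions $x, y \geq 0$ such that $x^2 + y^2 = 1$, and note that $T$ commutes with $x$ and $y$.

We close with a word on exactness, which was used only in the last paragraph of the proof. Matsumura asked whether $\ell^\infty \Gamma \rtimes \Gamma = \ell^\infty \Gamma \rtimes_r \Gamma$ for Gromov's non-exact group. According to the recent preprints \cite{DT} and \cite{FLZ}, this equality forces a countable group to be exact. Their methods are graph-theoretic, and nothing above depends on them.

\end{document}
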